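# Can Every Reduction of an Integrable Evolution Equation Be Transformed to Painlevé Type?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether the ordinary differential equations obtained by reduction of a completely integrable evolution equation can always be given the Painlevé property by a change of variables, as conjectured by Ablowitz, Ramani and Segur. We show that the generic travelling waves of the fifth-order Ito system cannot be expressed, for any choice of independent variable, through finitely many algebraic operations, quadratures and solutions of equations of any order with the Painlevé property. We settle the same question for the multiphase reductions of all hierarchies whose Schrödinger potential is a monic Laurent polynomial in the spectral parameter. A transformation exists for exactly four of them: KdV, Kaup–Boussinesq, Camassa–Holm and two-component Camassa–Holm.

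*2020 Mathematics Subject Classification:* 34M55; 37K10; 12H05; 14H70

The use of singularities to detect integrability rests largely on the conjecture of Ablowitz, Ramani and Segur (ARS) [1]. It asserts that the ordinary differential equations (ODEs) obtained by reducing a completely integrable partial differential equation have no movable singularities other than poles, provided one is allowed to change variables first. McLeod and Olver [2] proved a restricted version for solutions produced by a Gel'fand–Levitan equation. The proviso is what makes the general statement hard to decide. As Hone points out in his review [3], one must first say which transformations are allowed.

The Dym equation $u_t=u^3u_{xxx}$ shows why the proviso is needed. Its travelling waves of speed $c$ satisfy
$$u_x^2=\alpha u+\beta-c/u$$
and have movable branch points $u\propto(x-x_0)^{2/3}$. If we introduce a new independent variable by $dx=u\,ds$, we find $u_s^2=\alpha u^3+\beta u^2-cu$. Thus $u$ is an elliptic function of $s$, and the branching has disappeared.

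Ramani, Grammaticos and Tremblay [4] found linearisable ODEs without the Painlevé property, and Tamizhmani, Grammaticos and Ramani [5] extended this to partial differential and lattice equations. The basic example of [5] is
$$uu_{xt}-u_xu_t-u_x^2=0 .$$
Its travelling waves $u\propto(x-ct-x_0)^c$ have an arbitrary exponent. This branching too can be removed, since $-u_x/u$ obeys a Riccati equation from which $u$ is recovered by a linear one. The example therefore leaves the ARS conjecture intact.

Branching is also known in the presence of a Lax pair. Some integrable flows live on proper subvarieties, called strata, of hyperelliptic Jacobians [6, 7], and Abenda and Fedorov [7] showed that their generic solutions are infinitely branched in the given time. Separable flows of this kind occur among the reductions of multicomponent integrable equations constructed by Bolsinov, Konyaev and Matveev [8]. Dubrovin and Kapaev [9] found an isomonodromy equation with movable branch points. These are the results closest to ours. To our knowledge, none of them rules out a change of variables that restores the Painlevé property.

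Is there, then, an integrable evolution equation with a reduction that no such change can repair? We shall show that there is. The Ito system [10] can be written as $u_t=\frac14u_{xxx}+3uu_x+v_x$, $v_t=2vu_x+uv_x$, and our example is the next member of its hierarchy:
$$
\begin{aligned}
u_t&=\tfrac14h_{xxx}+2uh_x+u_xh+2vu_x+uv_x,\\
v_t&=2vh_x+v_xh,\qquad h=\tfrac14u_{xx}+\tfrac32u^2+v .
\end{aligned}\tag{1}
$$
This polynomial system is completely integrable in the customary sense. It has a Lax pair with spectral parameter, compatible Hamiltonian structures, and infinitely many commuting flows and local conservation laws [10, 11, 12].

We first specify the transformations. Some restriction is unavoidable, because an arbitrary analytic change of variables makes any ODE locally trivial. Let $\Delta$ be a disc in the $s$-plane, and let $K\supset\mathbb C$ be a field of meromorphic functions on $\Delta$, closed under $d/ds$. Consider a system for $y=(y_1,\dots,y_r)$,
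$$
b(s,y)\,\frac{dy}{ds}=a(s,y),\qquad Q_1(s,y)=\dots=Q_l(s,y)=0. \tag{2}
$$
Here the vector $a$ and the scalars $b$, $Q_i$ are polynomial in $y$, with coefficients that lie in $K$ and are holomorphic on $\Delta$. The constraints may be absent. We say that (2) is of *Painlevé type* if every holomorphic solution germ, at any point of $\Delta$ and with $b\neq0$ there, extends meromorphically to $\Delta$.

A *Painlevé step* is the passage from $K$ to $K(y)$, where $y$ solves such a system and $b(s,y(s))\not\equiv0$. A *cascade* is a finite succession of Painlevé steps starting from $\mathbb C$. The disc may be shrunk at any stage, so fixed singularities play no role. A solution of an ODE in $x$ is called *transformable* if there is a nonconstant function $x(s)$ such that $x(s)$, and the dependent variables evaluated at $x(s)$, all belong to the last field of a cascade.

This class is very wide. Solving an algebraic equation $Q=0$ is a Painlevé step, through $Q_y\,y'=-Q_s$. So are quadratures, exponentials, linear and Riccati equations, and the substitution of functions already obtained into abelian functions or Painlevé transcendents. Suppose that an ODE is brought to Painlevé type by any composition of point, contact, Miura, Cole–Hopf, hodograph or reciprocal transformations, with coefficients built from such functions. Then its general solution is transformable. Both travelling waves above are transformable. At the end of the paper we shall also admit arbitrary analytic functions of $s$ as coefficients.

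System (1) is the compatibility condition of
$$
\psi_{xx}=V\psi,\qquad \psi_t=B\psi_x-\tfrac12B_x\psi, \tag{3}
$$
with $V=\lambda-2u-2v/\lambda$ and $B=\lambda^2+u\lambda+h$. Indeed this condition reads
$$V_t=\mathcal LB,\qquad \mathcal L=2V\partial_x+V_x-\tfrac12\partial_x^3 .$$
The terms in $\lambda^2$ and $\lambda$ cancel, and those in $\lambda^0$ and $\lambda^{-1}$ give (1).

For a travelling wave we have $V_t=-cV_x$, and we write $x$ for $x-ct$. The reduction is $\mathcal Lw=0$ with $w=B+c$. It is a sixth-order system, with initial data $u,u_x,v,h,h_x,h_{xx}$. Now $w\,\mathcal Lw$ is the $x$-derivative of
$$
R=Vw^2-\tfrac12ww_{xx}+\tfrac14w_x^2 , \tag{4}
$$
so $R$ does not depend on $x$. Expanding, we find
$$R=P(\lambda)/\lambda,\qquad P=\lambda^6+2c\lambda^4+\kappa_3\lambda^3+\kappa_2\lambda^2+\kappa_1\lambda+\kappa_0 .$$
The first integrals $\kappa_i$ are polynomials in the initial data, and $\kappa_0=-2v(h+c)^2$. Our main result is the following.

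**(A)** *Let $c\ne0$. No travelling wave of (1) whose integrals $\kappa_0,\dots,\kappa_3$ are algebraically independent over $\mathbb Q(c)$ is transformable. This applies to all initial data outside a countable union of algebraic hypersurfaces.*

We begin the proof with the standard separation of variables (compare [7, 8]). Assume that the roots of $P$ are simple and nonzero, and write $w=(\lambda-q_1)(\lambda-q_2)$. Neither root vanishes identically, since $P(0)\neq0$. If a root $q$ were constant or identically double, (4) would give $R$ a double zero at $q$. So the $q_j$ are distinct and nonconstant.

Put $\mu_j=-\frac12w_x|_{\lambda=q_j}$. By (4), the points $p_j=(q_j,\mu_j)$ lie on the curve $\Gamma:\ \mu^2=R(\lambda)$, and
$$
\frac{dq_j}{dx}=\frac{2\mu_j}{\prod_{i\ne j}(q_j-q_i)} . \tag{5}
$$

Conversely, take any such $P$ and a solution of (5) with $q_j\mu_j\neq0$, and set $S=R+\frac12ww_{xx}-\frac14w_x^2$. Both $S$ and $S_x=\frac12ww_{xxx}$ vanish at $\lambda=q_j(x)$. Since $dq_j/dx\ne0$, so does $S_\lambda$. Hence $V=S/w^2$ has the form $\lambda-2u-2v/\lambda$, and $\mathcal Lw=0$. The coefficients of $\lambda^4$ and $\lambda^3$ in (4) then force $w=B+c$.

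Thus every such $P$ occurs. A nonzero polynomial relation among the $\kappa_i$ therefore defines a proper algebraic subset of the initial data, which proves the second sentence of (A).

The curve $\Gamma$ has genus three, with holomorphic differentials $d\lambda/(\lambda\mu)$, $d\lambda/\mu$ and $\lambda\,d\lambda/\mu$. From (5) we obtain
$$
\frac{dq_1}{\mu_1}+\frac{dq_2}{\mu_2}=0,\qquad \frac{q_1\,dq_1}{\mu_1}+\frac{q_2\,dq_2}{\mu_2}=2\,dx . \tag{6}
$$
Let $F$ be the image of $p_1+p_2$ under the Abel map. It moves on a surface inside the three-dimensional Jacobian $J$ of $\Gamma$. The second relation in (6) shows that $F$ is not constant. The first says that $F^*\omega=0$ for a nonzero holomorphic one-form $\omega$ on $J$. None of these properties depends on the choice of independent variable.

The obstruction comes from the next statement. An abelian variety is *simple* if it has no nonzero proper abelian subvariety. We call a map into it *algebraic over $K$* if its coordinates in an affine chart are algebraic over $K$.

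**(B)** *Let $A$ be a simple complex abelian variety and $\omega\neq0$ a holomorphic one-form on $A$. Let $F:\Delta\to A$ be holomorphic, with $F^*\omega=0$, and suppose that the Zariski closure $W$ of its image is not $A$. If $F$ is algebraic over a Painlevé step $K(y)$, then it is algebraic over $K$.*

Descent through a tower of fields is a familiar strategy in the study of Umemura's classical functions [13]. The use of invariant differential forms goes back to Ax [14], and holomorphic forms on curves were used by Hrushovski and Itai [15]. For autonomous first-order equations of general type, solutions in towers of Picard–Vessiot or strongly normal extensions were excluded in [16, 17]. Such equations become quadratures when the two variables are exchanged, so they are still transformable. In (B) the independent variable is free, and the step is known only through the analytic behaviour of its solutions.

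We shall use four facts, with $A$ and $\omega$ as in (B).

(i) An algebraic map from a smooth irreducible variety to $A$ that pulls $\omega$ back to zero is constant. Otherwise it is nonconstant on some curve, and induces a nonzero homomorphism from the Jacobian of that curve to $A$. This homomorphism is onto because $A$ is simple, so the pull-back of $\omega$ is not zero.

(ii) Only finitely many translations map a given irreducible closed subvariety $W\subsetneq A$ into itself. They form a proper algebraic subgroup of $A$, which must be finite.

(iii) Let $W\subsetneq A$ be a closed subvariety, and $\Sigma$ a proper closed analytic subset of a connected complex manifold $M$. Then every holomorphic map $M\setminus\Sigma\to W$ extends holomorphically to $M$. Indeed, by Green's theorem [18], a closed subvariety of a complex torus containing no translate of a positive-dimensional subtorus is Kobayashi hyperbolic. Kwack's theorem [19] gives the extension for any compact hyperbolic target.

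(iv) Let $\Delta_1\subset\Delta_0$ be concentric discs and $U$ a polydisc. If a holomorphic function on $\Delta_1\times U$ extends meromorphically to $\Delta_0$ for each fixed point of $U$, then it extends meromorphically to $\Delta_0\times U$. This is Rothstein's theorem [20].

To prove (B), we first embed the given solution $y(s)$ in a family. Let $z$ denote the affine coordinates of $F$. Number the $y_i$ so that $y_1,\dots,y_d$ is a transcendence basis of $K(y)$ over $K$. We may assume $d\geq1$. Let $\zeta$ be a primitive element of $K(y,z)$ over $K(y)$, of degree $k$. Choose a polynomial multiple $\tilde b$ of $b$, not identically zero on $y(s)$, such that:

- the ring $\mathcal O=K[y,1/\tilde b]$ is étale over $K[y_1,\dots,y_d]$;
- the minimal polynomial of $\zeta$ has coefficients in $\mathcal O$ and discriminant invertible in $\mathcal O$;
- the coordinates $z$ belong to $\mathcal O[\zeta]$.

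The ring $\mathcal O[\zeta]$ is then stable under $d/ds$ and under the $K$-derivations $\partial/\partial y_j$, $j\le d$.

Let $Y\subset\Delta\times\mathbb C^r$ be defined by $\tilde b\ne0$ and by generators of the ideal of relations of $y$ over $K$. Let $Z\subset Y\times\mathbb C$ be defined by the minimal polynomial of $\zeta$. The properties just listed, and the identities used in the next two paragraphs, involve only finitely many elements of $K$. After shrinking $\Delta$, they hold for every value of $s$.

Thus $Y$ and $Z$ are manifolds with local coordinates $s,y_1,\dots,y_d$. Their fibres $Y_s$, $Z_s$ are smooth affine varieties, and $\pi:Z\to Y$ is an unramified covering with $k$ sheets. The derivation $d/ds$ defines a vector field on $Z$ whose integral curves project to solutions of (2). We may assume that $\sigma(s)=(s,y(s),\zeta(s))$ is one of these curves on all of $\Delta$.

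The expressions for $z$ define a holomorphic map $f:Z\to A$, algebraic on each fibre, with $f\circ\sigma=F$. An element of $\mathcal O[\zeta]$ that vanishes along $\sigma$ is zero, because this ring consists of functions of $s$. Applying this to the equations of $W$, we get $f(Z)\subset W$. Applying it to $\omega(dF/ds)$, we see that $f^*\omega$ annihilates the vector field. Since $f^*\omega$ is closed, it is invariant under the flow.

Fix $s_0\in\Delta$. Let $T$ be the component of $Z_{s_0}$ through $o=\sigma(s_0)$, and let $U$ be a small connected neighbourhood of $o$ in $T$. For $s$ near $s_0$, the flow gives a biholomorphism $\Phi_s$ of $U$ onto an open subset of $Z_s$, and
$$
(f\circ\Phi_s)^*\omega=(f|_T)^*\omega . \tag{7}
$$

We now use the Painlevé property. Every solution starting on $Y_{s_0}$ is meromorphic in a fixed disc centred at $s_0$. By (iv), it is jointly meromorphic in $s$ and the initial point. For $s$ near $s_0$, the map $\pi\circ\Phi_s$ therefore extends from $U$ to a vector of meromorphic functions on the whole of $T$. This vector satisfies the equations of $Y_s$, by analytic continuation. Remove its polar sets and the zeros of $\tilde b$ evaluated on it. We obtain a single-valued holomorphic map $T\setminus\Sigma\to Y_s$, where $\Sigma$ is a closed analytic subset disjoint from $U$.

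Since $\pi$ is a covering, $\Phi_s$ can be continued along every path in $T\setminus\Sigma$. It has at most $k$ branches, and all of them satisfy (7). Two branches at $o$ together parametrise an open subset of a component of the smooth algebraic variety
$$\{(p,\tilde p)\in Z_s\times Z_s:\ \pi(p)=\pi(\tilde p)\}.$$
By (7), the algebraic map $f(p)-f(\tilde p)$ pulls $\omega$ back to zero on this component. It is constant there, by (i). Hence the monodromy of $f\circ\Phi_s$ consists of translations of $A$, forming a group of order at most $k$. Multiplying by $k!$ in $A$, we obtain a single-valued holomorphic map
$$\Psi_s=k!\,(f\circ\Phi_s):\ T\setminus\Sigma\longrightarrow k!\,W .$$

The target has the same dimension as $W$, so it is a proper subvariety of $A$. By (iii), $\Psi_s$ extends first to $T$ and then to a smooth projective compactification of $T$. It is therefore algebraic. By (7) and (i), $\Psi_s-\Psi_{s_0}$ is constant. So $f\circ\Phi_s-f$ takes finitely many values on the connected set $U$, and equals its value $F(s)-F(s_0)$ at $o$. In particular,
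$$F(s)+\bigl(f(p)-F(s_0)\bigr)\in W\qquad\text{for }p\in U\text{ and }s\text{ near }s_0 .$$

These points $F(s)$ are Zariski dense in the irreducible variety $W$. Translation by $f(p)-F(s_0)$ thus maps $W$ into itself, and (ii) shows that $f$ is constant on $U$. Consequently all the derivatives $\partial z_i/\partial y_j$, $j\le d$, vanish at $\sigma(s_0)$. Since $s_0$ was arbitrary, they vanish along $\sigma$ and are zero in $\mathcal O[\zeta]$. Each $z_i$ is then annihilated by every $K$-derivation of $K(y,\zeta)$, so it is algebraic over $K$. This proves (B).

To apply (B) we need simple Jacobians. We give the usual monodromy argument, in a form that will also serve below.

**(C)** *Let $\varepsilon\in\{0,1\}$ and let $P$ be monic of degree $D\geq6$. Suppose that the non-leading coefficients of $P$ are algebraically independent over $\mathbb Q$, or that the coefficient of $\lambda^{D-1}$ is zero and the remaining ones are algebraically independent. Then the Jacobian of $\eta^2=\lambda^\varepsilon P(\lambda)$ is simple.*

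Simplicity is unaffected by extensions of algebraically closed fields. It is therefore enough to treat the geometric generic member of each of the two families. A nonzero proper abelian subvariety of that member would be defined over a finite cover of a Zariski open set of parameters. It would give a nonzero proper subspace $H$ of the rational first homology of the curve, invariant under a subgroup of finite index of the monodromy group.

Take a smooth member for which the roots of $P$ are real, with zero sum and at least two of each sign. It belongs to both families. The cycles $\delta_i$ around consecutive finite branch points span the homology, and $\delta_i\cdot\delta_{i+1}=\pm1$. Any two consecutive branch points can be brought together along the real axis without other collisions. The sum of the roots can be kept zero during this motion, by a translation if $\varepsilon=0$ and by rescaling the positive roots if $\varepsilon=1$.

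By the Picard–Lefschetz formula, $H$ is invariant under a nonzero power of each map $\gamma\mapsto\gamma+(\gamma\cdot\delta_i)\delta_i$. A nonzero $\gamma\in H$ has $\gamma\cdot\delta_i\neq0$ for some $i$, so $\delta_i\in H$. Then the neighbours of $\delta_i$ lie in $H$, and successively all the cycles do. This contradiction proves (C).

We can now complete the proof of (A). Rescale $\lambda$ by a number transcendental over $\mathbb Q(c,\kappa_0,\dots,\kappa_3)$. This gives a curve isomorphic to $\Gamma$ whose five free coefficients are algebraically independent over $\mathbb Q$, because $c\neq0$. So $J$ is simple, by (C).

Suppose that $x(s)$, $u$ and $v$ belonged to the last field of a cascade. So would their $x$-derivatives, since $d/dx=(dx/ds)^{-1}d/ds$. The points $p_j$, and hence $F$, would be algebraic over that field. Applying (B) to each step in turn, we would find that $F$ is algebraic over $\mathbb C$, that is, constant. This contradicts (6), and (A) is proved.

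The leading exponents give no warning of this phenomenon. When $q_1\to0$, equation (5) gives $q_1\propto(x-x_0)^{2/3}$, the same exponent as for the Dym equation. Nor are the waves in (A) pathological on the real line. Let $P$ have real roots $e_1<e_2<e_3<0<e_4<e_5<e_6$, and let $q_1$ and $q_2$ oscillate in $[e_1,e_2]$ and $[e_4,e_5]$. Then $u=-q_1-q_2$ and $v=-\kappa_0/(2q_1^2q_2^2)$ are real, smooth and bounded for all real $x$.

The Ito hierarchy belongs to a larger family, in which we can locate exactly where transformability stops. In (3), take the energy-dependent potential
$$V=\lambda^n+\sum_{i=-m}^{n-1}v_i\lambda^i,\qquad n,m\ge0,\quad n+m\geq1 .$$
Potentials of this kind and their hierarchies were studied by Antonowicz and Fordy [12]; see also [8]. The choices
$$
(n,m)=(1,0),\quad(2,0),\quad(0,1),\quad(0,2) \tag{8}
$$
give the KdV, Kaup–Boussinesq, Camassa–Holm and two-component Camassa–Holm hierarchies. The Ito case is $(1,1)$.

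The $N$-phase reduction is the system of ODEs $\mathcal Lw=0$ for the coefficients of $V$ and of a monic polynomial $w$ of degree $N$ in $\lambda$. The integral (4) now has the form $R=P/\lambda^m$, with $P$ monic of degree $2N+n+m$.

For $n\geq1$, let $G=1+O(\lambda^{-1})$ be the unique formal series which, put in place of $w$ in (4), gives $R=\lambda^n$. Its coefficients are differential polynomials in the $v_i$. The $N$th flow is obtained by taking for $B$ the polynomial part of $\lambda^NG$. On the reduction, uniqueness gives $w=G\sqrt{R/\lambda^n}$, so the coefficients of $w$ are differential polynomials in the $v_i$ as well.

**(D)** *Let $N\geq2$. In the four cases (8), every solution of the $N$-phase reduction for which $P$ has simple nonzero roots is transformable. In every other case, no solution is transformable if the non-leading coefficients of $P$ are algebraically independent over $\mathbb Q$. If $n\ge1$ and $(n,m)$ is not in (8), the travelling waves of the second flow with speed $c\neq0$ are not transformable either, whenever the free coefficients of $P$ are algebraically independent over $\mathbb Q(c)$.*

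The derivation of (5) and its converse apply unchanged to the $N$ roots of $w$. In particular, every $P$ with simple nonzero roots occurs. The curve $\Gamma$ is branched at the roots of $P$, at $0$ if $m$ is odd, and at $\infty$ if $n$ is odd. Its genus is therefore
$$g=N-1+\lceil n/2\rceil+\lceil m/2\rceil ,$$
and a basis of holomorphic differentials is
$$\omega_i=\lambda^i\,d\lambda/\mu,\qquad -\lceil m/2\rceil\le i\le N-2+\lceil n/2\rceil .$$
We have $g\geq N$, with equality precisely in the cases (8).

Let $F$ be the Abel image of $p_1+\dots+p_N$, and regard the $\omega_i$ as forms on $J$. A Vandermonde determinant shows that the Abel map $\Gamma^N\to J$ is an immersion where the $q_j$ are distinct and $q_j\mu_j\ne0$. Hence $F$ is nonconstant. From (5) and the Lagrange interpolation identities we obtain
$$
F^*\omega_i=2\sum_{j}\frac{q_j^{\,i}}{\prod_{l\neq j}(q_j-q_l)}\,dx=0,\qquad 0\le i\le N-2 . \tag{9}
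$$

If $g=N$, just one basis form is missing from (9), and we take its pull-back as $ds$. Then $F$ moves linearly in $s$, so its coordinates are obtained by a Painlevé step. The $p_j$ are algebraic over these coordinates. So are $dx/ds$ and the coefficients of $w$ and $V$, by (4) and (5). A final quadrature gives $x$.

If $g>N$, then $F$ lies in the image $W_N$ of $\Gamma^N$, which is a proper subvariety of $J$. Since $N\ge2$, we have $F^*\omega_0=0$. The Jacobian is simple by (C), with $\varepsilon\equiv m \pmod 2$, and (B) excludes a cascade as before.

For travelling waves of the second flow we have $w=B+c=\lambda^2G+c+O(\lambda^{-1})$. This gives $P=\lambda^D+2c\lambda^{D-2}+\cdots$, where the omitted coefficients are the free ones. The rescaling used for (A) again shows that $J$ is simple, and (D) is proved.

We can go one step further and let the transformation, and the equation it produces, contain arbitrary analytic functions of $s$. Let $K_0$ be the field generated over $\mathbb C$ by countably many meromorphic functions on a domain, together with their derivatives. We now allow cascades to start from $K_0$. A single solution can of course be put into $K_0$, so the question concerns the general solution.

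**(E)** *Fix $P$ as in (A) or in a negative case of (D), and fix any such $K_0$. Of the uncountably many trajectories of (5), at most countably many are transformable by cascades starting from $K_0$.*

It suffices to work on one disc $\Delta$, since every disc contains one with rational centre and radius. Let $L$ be the field of meromorphic functions on $\Delta$ that are algebraic over $K_0$. By (B), every map $F$ arising from a transformable solution has its coordinates $z$ in $L$.

We follow the method of Ax [14]. The $L$-vector space $\Omega$ of Kähler differentials of $L$ over $\mathbb C$ has at most countable dimension. Let $\theta_i(F)\in\Omega$ be the algebraic pull-back of $\omega_i$ by $F$, for $0\le i\le N-2$. These forms are closed and annihilate $d/ds$, by (9). Their Lie derivatives along $d/ds$ therefore vanish. Forms with zero Lie derivative that are dependent over $L$ are already dependent over $\mathbb C$: normalise a shortest relation to have one coefficient equal to 1, and differentiate it.

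We first show that each $F$ is Zariski dense in $W_N$. Let $e\geq1$ be the dimension of its Zariski closure. The $N-1$ forms $\theta_i(F)$ are independent over $\mathbb C$ by (i), and hence over $L$. They lie in the $e$-dimensional span of the $dz_i$ and annihilate $d/ds$, whereas some $dz_i$ does not. Thus $N-1\le e-1$, and the closure is $W_N$.

Next choose, among our maps, a finite or countable sequence $F_1,F_2,\dots$ whose forms $\theta_0(F_j)$ span all the $\theta_0(F)$ over $\mathbb C$. Each $F$ then satisfies a relation
$$\theta_0(F)=\sum_{j=1}^{\rho}c_j\,\theta_0(F_j),\qquad c_j\in\mathbb C .$$
The invariant form $(\omega_0,-c_1\omega_0,\dots,-c_\rho\omega_0)$ on $J^{\rho+1}$ vanishes on the Zariski closure of the image of $(F,F_1,\dots,F_\rho)$. It therefore vanishes on the abelian subvariety $E$ generated by differences of points of that closure. It does not vanish on the first factor $J$, which is simple. So $E$ meets this factor in a finite group.

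It follows that two maps $F$ with the same $\rho$ and $E$ differ by a constant. Both are dense in $W_N$, so (ii) leaves finitely many values for that constant. There are only countably many pairs $(\rho,E)$, and hence only countably many maps $F$. Finally, $F$ determines the trajectory, because a divisor at which the Abel map is an immersion is alone in its linear system. The phase space of (5) has dimension $N\geq2$, so it is not a countable union of trajectories. This proves (E).

We have not treated the lattice equations considered in [5]. The mechanism does not carry over directly, since by (ii) no translation of infinite order preserves a stratum of a simple Jacobian. In the continuous case, [5] showed that a linearisable equation can lack the Painlevé property in its given variables. System (1) shows that an equation with a spectral Lax pair can lack it under every transformation of the class defined here, so that the ARS conjecture, read with this class, is false.
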